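# Subspace Codes near the Johnson Bound, based on Prescribed Leaves and Graph Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum size $A_q(n,d,k)$ of a constant dimension code with minimum injection distance $d$, for fixed $q,d,k$ and large $n$. For $d=k-1$ we show that the Johnson bound is attained up to an additive constant, which is an eventually periodic function of $n$. For all $2\le d<k$ we show that the iterated Johnson bound is attained up to $O(q^{(k-d-1)n})$, and that this order is best possible. Both bounds are expressed through the maximum size of a partial spread. Over prime fields we prove that, for large $n$, this size equals the upper bound given by projective divisible codes.

## I. Introduction

Let $q$ be a power of a prime $p$. We write $\binom nk_q$ for the number of $k$-dimensional subspaces ($k$-spaces) of $\mathbb F_q^n$, and $[n]=\binom n1_q$. The injection distance of two $k$-spaces $X,Y$ is $k-\dim(X\cap Y)$. An $(n,M,d,k)_q$ code is a set of $M$ such spaces with pairwise distance at least $d$, and $A_q(n,d,k)$ is the largest possible $M$. Codes with $d=k$ are called partial spreads.

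Put $t=k-d+1$. The distance condition says that no $t$-space lies in two codewords. The codewords through a $(t-1)$-space form a partial spread in the quotient. This gives the iterated Johnson bound [6], which refines the packing bound:

$$A_q(n,d,k)\le \frac{\binom n{t-1}_q}{\binom k{t-1}_q}\,A_q(n-t+1,d,d)\le\frac{\binom nt_q}{\binom kt_q}.\tag{1}$$

These codes have been studied intensively since their application to network coding [1]; see [8] for a survey. Most explicit constructions extend a lifted maximum rank distance (MRD) code [2]–[4]. In particular, Silberstein and Trautmann [5] used pending blocks to prove

$$A_q(n,k-1,k)\ge q^{2(n-k)}+\sum_{j=3}^{k-1}q^{2(n-\sum_{i=j}^k i)}+\binom{n-(k^2+k-6)/2}{2}_q\tag{2}$$

for $n\ge(k^2+3k-2)/2$ and $q$ large in terms of $n$, with a variant for small $q$. For large $n$, probabilistic methods give more. Blackburn and Etzion [9], using the method of Frankl and Rödl [10], showed that the packing bound is attained up to a factor $1-o(1)$. Keevash, Sah and Sawhney [11] showed that it is attained exactly when $n$ is large and satisfies the divisibility conditions for a $q$-Steiner system. For the other values of $n$, to our knowledge, even the order of the gap in (1) was unknown when $d<k$.

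In this paper we treat all large $n$. First, for every $q$ and $k\ge3$ we prove (Theorem 24) that

$$A_q(n,k-1,k)=\frac{[n]}{[k]}\,A_q(n-1,k-1,k-1)-\beta(n),\tag{3}$$

where $\beta(n)\ge0$ is bounded and eventually periodic. An analogous result for packings of graphs is due to Caro and Yuster [15].

Next, for every $q$ and $2\le d<k$ we prove (Theorem 22) that

$$A_q(n,d,k)=\frac{\binom n{t-1}_q}{\binom k{t-1}_q}\,A_q(n-t+1,d,d)-O\big(q^{(t-2)n}\big).\tag{4}$$

The order of the error term cannot be reduced for any $q,d,k$.

Finally, we consider the partial spreads in these formulas. The known upper bounds for them follow from the non-existence of projective divisible codes [18]. We show that for prime $q$ and large $n$ there is no other obstruction (Theorem 26). For example, $A_2(n,4,4)=(2^n-68)/15$ for all large $n\equiv3\pmod 4$.

The proofs are partly probabilistic. We do not compute how large $n$ must be, and we do not determine $\beta(n)$.

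Section II collects notation and known results. Section III constructs codes with a prescribed set of uncovered $t$-spaces, subject to a lattice condition, and Section IV analyses this condition. Section V proves (3) and (4), and Section VI treats partial spreads. Section VII compares the bounds, and Section VIII lists open problems.

## II. Preliminaries and Related Work

### A. Edges, Blocks and Links

Fix $1\le t<k$. We call $t$-spaces *edges* and $k$-spaces *blocks*, and put $\kappa=\binom kt_q$. Unless stated otherwise, $V=\mathbb F_q^n$, $N=q^n$, and $n$ is large. Implied constants do not depend on $n$.

Let $M_i(V)$ be the free abelian group on the $i$-spaces of $V$. Sets and multisets are identified with their characteristic vectors, and $\mathbf 1$ is the all-one vector. For $i\le j$, the map $\partial_{j,i}:M_j(V)\to M_i(V)$ sends a space to the sum of its $i$-dimensional subspaces. We write $\partial=\partial_{k,t}$ and note that

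$$\partial_{t,i}\,\partial=\binom{k-i}{t-i}_q\partial_{k,i}.\tag{5}$$

A set of edges is *decomposable* if it equals $\partial\mathbb C$ for a set $\mathbb C$ of blocks. Such a *decomposition* $\mathbb C$ is a code with distance at least $k-t+1$, and $\mathbf 1-\partial\mathbb C$ is its *leave*. For an edge $e$ of a block $Q$, we write $Q\setminus e$ for the set of the other edges of $Q$.

Put $\Lambda(V)=\partial M_k(V)$. Let $\Lambda_p(V)$ consist of the $J\in M_t(V)$ with $mJ\in\Lambda(V)$ for some $m$ prime to $p$. Gaussian coefficients are prime to $p$, so $\mathbf 1\in\Lambda_p(V)$ whenever $n\ge k$.

Let $J\in M_t(V)$ and let $I$ be an $i$-space. The *degree* of $J$ at $I$ is $\sum_{e\supseteq I}J(e)$, and its *link* is $J_I=\sum_{e\supseteq I}J(e)\,(e/I)$. For links, $\Lambda$ and $\Lambda_p$ refer to the parameters $(k-i,t-i)$. We call $J$ *null* if its degrees vanish at all spaces of dimension less than $t$. A multiset of edges is *$\theta$-bounded* if its degree at each $(t-1)$-space is at most $\theta N$. Its degree at an $i$-space, $i<t$, is then $O(\theta N^{t-i})$.

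A *copy* of a set of subspaces of $X$ is its image under an injective linear map defined on $X$. For $\psi\in\mathrm{Hom}(X,Y)$, the automorphism $(x,y)\mapsto(x,y+\psi x)$ of $X\oplus Y$ is denoted by $1+\psi$.

### B. Known Results

Let $s\le\dim X\le\dim Y$, and view $X$ as a subspace of a field $Y$. The maps $x\mapsto\sum_{i<s}a_ix^{q^i}$, $a_i\in Y$, form the Gabidulin code $\mathcal M_s\le\mathrm{Hom}(X,Y)$ [20]. For every $s$-space $I\le X$, restriction is a bijection from $\mathcal M_s$ to $\mathrm{Hom}(I,Y)$.

**Theorem 1** (Kantor [21]). *The inclusion matrix of the $t$-spaces and $k$-spaces of $\mathbb F_q^{k+t}$ is nonsingular over $\mathbb Q$.*

Hence there is a positive integer $D$ such that, for every edge $e$ of a $(k+t)$-space $Z$,

$$De=\partial\Psi_{e,Z}\quad\text{for some }\Psi_{e,Z}\in M_k(Z)\text{ with entries }O(1).\tag{6}$$

The next statement combines James's Submodule Theorem and Kernel Intersection Theorem.

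**Theorem 2** (James [22, 11.12, 15.19]). *Let $\mathbb K$ be a field of characteristic different from $p$ that contains a primitive $p$th root of unity, and let $2s\le\dim V$. A $GL(V)$-submodule of $M_s(V)\otimes\mathbb K$ either contains all null vectors or is orthogonal to all of them under the standard inner product.*

**Theorem 3** (Ehard, Glock and Joos [23, Theorem 1.2]). *Let $0<\delta<1$, $r\ge2$, $\varepsilon=\delta/(50r^2)$, and let $\Delta$ be large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\varepsilon^2})$ hyperedges. Consider at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight functions $\omega$ on the hyperedges, each with total weight $\omega(\mathcal H)\ge\Delta^{1+\delta}\max\omega$. Then some matching has weight $(1\pm\Delta^{-\varepsilon})\,\omega(\mathcal H)/\Delta$ for each $\omega$.*

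We also use Chernoff's bound and the following standard variant. Suppose that $Z_1,Z_2,\ldots\in[0,C]$ are revealed in turn, and that their conditional expectations always sum to at most $\mu$. Then

$$\Pr\Big[\sum Z_i\ge3\mu\Big]\le\exp(-\mu/C).\tag{7}$$

## III. Codes with a Prescribed Leave

In this section we show that every sparse set $L$ with $\mathbf 1-L\in\Lambda(V)$ is the leave of a code. The case $L=\emptyset$ is proved in [11], where an extension to pseudorandom sets of edges is mentioned without proof.

We follow the absorption scheme of Delcourt and Postle [13], in the form given by Keevash [12]. Exchanges of subspaces and the use of (6) appear in [11]. Transformers, substitutes for edges and regularity boosting appear in [14]. The new ingredient is the construction of sparse generating sets in Section III-B.

### A. Exchanges and Embeddings

**Lemma 4.** *Let $B$ be a block of a $2k$-space $U$. There is a set $\Omega$ of edges of $U$ with two decompositions $\Upsilon^+\ni B$ and $\Upsilon^-$, each of size $q^{kt}$, such that members of $\Upsilon^+$ meet members of $\Upsilon^-$ in dimension at most $t$. A given block of $U$ that meets $B$ exactly in an edge can be required to lie in $\Upsilon^-$.*

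*Proof.* Write $U=\mathbb F_{q^k}^2$, with $B$ the first factor. The graphs of the maps in $\mathcal M_t$ decompose the set $\Omega$ of edges that meet the second factor trivially. So do the graphs of the maps in $x^{q^t}+\mathcal M_t$. A difference of maps from the two families has at most $q^t$ roots. For the last claim, all pairs of blocks that meet exactly in an edge are equivalent under $GL(U)$. ∎

For an edge $e$ of $B$, let $B^e$ be the member of $\Upsilon^-$ that contains $e$. These $\kappa$ blocks are distinct.

**Lemma 5.** *Let $Q,Q'$ be blocks through an edge $e$, and let $U_0=Q+Q'$. There are a space $U\supseteq U_0$ with $\dim U\le4k$ and a set $T$ of edges of $U$, none contained in $U_0$, such that $T+(Q\setminus e)$ and $T+(Q'\setminus e)$ are decomposable. Each block of the two decompositions meets $U_0$ in a subspace of $Q$ or of $Q'$ of dimension at most $t$.*

We call $T$ a *transformer* for $(Q,Q',e)$.

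*Proof.* Put $U=U_0\oplus Z_1\oplus Z_2\oplus X_1\oplus X_2\oplus X_3$, where $\dim Z_i=k-t$ and $\dim X_i=t$. Let $Q_0=Q$, $Q_1=e+Z_1$, $Q_2=e+Z_2$ and $Q_3=Q'$. For $i=1,2,3$ apply Lemma 4 in $U_i=Q_{i-1}+Q_i+X_i$, with $Q_{i-1}\in\Upsilon^+$ and $Q_i\in\Upsilon^-$. Let $T_i$ consist of the edges of $\Omega$ in neither of these two blocks. Then $\Upsilon^--Q_i$ decomposes $T_i+(Q_{i-1}\setminus e)$, and $\Upsilon^+-Q_{i-1}$ decomposes $T_i+(Q_i\setminus e)$. Take

$$T=T_1+(Q_1\setminus e)+T_2+(Q_2\setminus e)+T_3.$$

The five summands are disjoint, because $U_1\cap U_2=Q_1$, $U_2\cap U_3=Q_2$ and $U_1\cap U_3=Q\cap Q'$. Pairing each $T_i$ with its left neighbour, or each with its right neighbour, gives the two decompositions. The remaining claims hold because $U_1,U_2,U_3$ meet $U_0$ in $Q,e,Q'$, respectively. ∎

Let $U_0\le V$, and let $U\supseteq U_0$ be an abstract space with $\dim U\le4k$. An *embedding* is an injective linear map $\phi:U\to V$ that fixes $U_0$ pointwise. Suppose that $f\le U$ has dimension $j$ and meets $U_0$ in dimension $i$. For a uniformly random embedding, $\phi(f)$ contains $f\cap U_0$ and takes each value with probability $O(N^{i-j})$. Consequently:

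$(*)$ An edge of $U$ that is not contained in $U_0$ is mapped into a given $\theta$-bounded set with probability $O(\theta)$.

A *request* consists of such a pair $U_0,U$, a set $T$ of edges of $U$ not contained in $U_0$, and a set of edges of $U_0$ called *anchors*. We require each member of $T$ to meet $U_0$ inside an anchor. Below, $U_0$ is an edge, a block, or the sum of the two blocks of Lemma 5. The anchors are always this edge or the edges of these blocks.

**Lemma 6.** *Let $\delta\ge0$, $\theta\ge N^{-1/2}$ and $\theta N^{2\delta}=o(1)$. Consider a list of requests whose anchors form a $\theta$-bounded multiset. In each request, let a proportion at least $N^{-\delta}$ of the embeddings be allowed. Then allowed embeddings can be chosen such that the images of the sets $T$ are pairwise disjoint, avoid a given $\theta$-bounded set, and have an $O(\theta N^\delta)$-bounded union.*

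*Proof.* Treat the requests in turn, choosing uniformly among the allowed embeddings that respect the disjointness conditions. Stop if the union ceases to be $C\theta N^\delta$-bounded, where $C$ is a large constant. Before stopping, by $(*)$, a proportion $O(\theta N^\delta)=o(N^{-\delta})$ of the embeddings is excluded. So each embedding is chosen with at most $2N^\delta$ times its uniform probability.

Fix a $(t-1)$-space $I$. Its degree increases only if $\phi(f)=I$ for a hyperplane $f$ of a member of $T$, and then by $O(1)$. Let $i=\dim(f\cap U_0)$. Some anchor must contain an $i$-dimensional subspace of $I$, which happens for $O(\theta N^{t-i})$ requests. For each of them the event has conditional probability $O(N^{\delta+i-t+1})$. Thus the conditional expectations sum to $O(\theta N^{1+\delta})$, with a constant independent of $C$. By (7) and a union bound over $I$, the process stops early with probability $o(1)$. ∎

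### B. Sparse Generating Sets

Put $g=6q^{kt}$ and $\gamma_0=1/(20kg)$.

**Lemma 7.** *Fix $0<\gamma\le\gamma_0$ and $j\in\{t-1,t\}$. There is a family $\mathcal W$ of subspaces of $V$ of codimension $c=\lfloor\gamma n\rfloor$ with the following properties.*

1. *Every $j$-space lies in at least $n^2/2$ and at most $2n^2$ members.*
2. *Let $U_0,U$ be as above, and let $C_1,\dots,C_r\le U$ with $r\le g$. Let $W_1,\dots,W_r\in\mathcal W$ be distinct, with $C_i\cap U_0\le W_i$. Then a proportion at least $N^{-5kg\gamma}$ of the embeddings satisfy $\phi(C_i)\le W_i$ for all $i$.*

*Proof.* Take the kernels of $u=n^2q^{cj}$ independent random linear maps $V\to\mathbb F_q^c$. By Chernoff's bound, the first property holds with probability $1-o(1)$. With probability at least $1-u^gq^{cg-n}=1-o(1)$, any $g$ of the maps are jointly surjective onto $\mathbb F_q^{cg}$.

Assume both, and write $W_i=\ker\lambda_i$. Let $\phi:U\to V$ be a random linear map that fixes $U_0$. The maps $\lambda_i\phi$ are independent, uniformly random extensions of the $\lambda_i|_{U_0}$. Since $\lambda_i$ vanishes on $C_i\cap U_0$, some extension vanishes on $C_i$. Hence all conditions hold with probability at least $q^{-4kcg}$, while $\phi$ fails to be injective with probability $O(1/N)$. ∎

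Write $\Lambda_{\mathcal W}=\sum_{W\in\mathcal W}\Lambda(W)$.

**Lemma 8.** *The lattice $\Lambda(V)$ is generated by the vectors $\partial B$ for a set of blocks in which every edge occurs $N^{o(1)}$ times.*

*Proof.* Let $m(n)$ be the least possible maximum number of occurrences. Apply Lemma 7 with $\gamma=\gamma_0$ and $j=t$. Given a block $B$, consider Lemma 4 with $U_0=B$. Every other block of $\Upsilon^\pm$ meets $B$ in dimension at most $t$. So one embedding places all these blocks in distinct members of $\mathcal W$, and $\partial B\in\Lambda_{\mathcal W}$. Therefore $m(n)\le2n^2m(n-\lfloor\gamma_0n\rfloor)$ for large $n$, which gives $m(n)\le n^{O(\log n)}$. ∎

**Lemma 9.** *Fix $0<\gamma\le\gamma_0$. There are an $N^{-\gamma+o(1)}$-bounded set $K$ of edges, a set $\mathcal Q_0$ of blocks, and for each edge $e$ a set $\mathcal N_e$ of blocks through $e$, with the following properties.*

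1. *All edges of the blocks of $\mathcal Q_0$ lie in $K$, and each occurs $N^{o(1)}$ times.*
2. *$\mathcal N_e$ contains a proportion at least $N^{-5kg\gamma}$ of the blocks through $e$, and $Q\setminus e\subseteq K$ for $Q\in\mathcal N_e$.*
3. *For any choice of $Q_e\in\mathcal N_e$ and any $J\in\Lambda(V)$, the vector $J-\sum_eJ(e)\,\partial Q_e$ lies in $\partial\,\mathbb Z^{\mathcal Q_0}$.*

*Proof.* Apply Lemma 7 with $j=t-1$. Let $K$ be the set of edges contained in a member of $\mathcal W$. It is $2n^2q^{-c}$-bounded. Let $\mathcal Q_0$ be the union of the generating sets of Lemma 8 for the members of $\mathcal W$. It generates $\Lambda_{\mathcal W}$ and has the first property.

Let $\mathcal N_e$ consist of the blocks $Q\supset e$ for which the edges of $Q\setminus e$ can be assigned to distinct members of $\mathcal W$ that contain them. These edges meet $e$ in dimension less than $t$, so Lemma 7 gives the second property. It also shows that any bounded number of members can be avoided in the assignment.

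We claim that $\partial Q-\partial Q'\in\Lambda_{\mathcal W}$ for $Q,Q'\in\mathcal N_e$. By passing through a third block, we may assume that the two assignments use no common member. Consider the decompositions of Lemma 5. A block of the first one that meets $U_0$ in an edge meets it in an edge of $Q\setminus e$, and we give it the member assigned to that edge. We do the same for the second decomposition and $Q'$. All other blocks meet $U_0$ in dimension less than $t$ and receive unused members. By Lemma 7, both $\phi(T)+(Q\setminus e)$ and $\phi(T)+(Q'\setminus e)$ lie in $\Lambda_{\mathcal W}$ for some $\phi$. This proves the claim.

Now let $B$ be any block, and consider Lemma 4. The blocks of $\Upsilon^\pm$ other than $B$ and the $B^e$ meet $B$ in dimension less than $t$. Place them in distinct members of $\mathcal W$ by an embedding $\phi$. The edges of $B^e\setminus e$ lie in distinct blocks of $\Upsilon^+-B$, so $\phi(B^e)\in\mathcal N_e$. Hence, modulo $\Lambda_{\mathcal W}$,

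$$\partial B\equiv\sum_{e\le B}\partial\phi(B^e)\equiv\sum_{e\le B}\partial Q_e.$$

The third property follows by linearity. ∎

### C. The Construction

**Lemma 10.** *Fix $\sigma>0$, and let $R$ and $L$ be $N^{-\sigma}$-bounded sets. There is an $o(1)$-bounded set $A$, disjoint from $R\cup L$, such that $A+R'$ is decomposable for every subset $R'\subseteq R$ with $R'\in\Lambda(V)$.*

*Proof.* We may assume $\sigma\le1/2$. Apply Lemma 9 with $\gamma=\sigma/(15kg)$. Call a multiset *thin* if it is $N^{-\gamma+o(1)}$-bounded.

*Integral solutions.* By Lemma 6, choose $Q_e\in\mathcal N_e$ for $e\in R$ such that the sets $Q_e\setminus e$ are disjoint. Add these blocks to $\mathcal Q_0$ to obtain $\mathcal Q_1$. By Lemma 6 again, choose a $(k+t)$-space $Z_e\supset e$ for each $e\in K\cup R$, such that the other edges of these spaces form disjoint sets with a thin union. Add all blocks of the $Z_e$ to $\mathcal Q_1$ to obtain $\mathcal Q$. Then $\partial\mathcal Q$ is thin and has entries $N^{o(1)}$.

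Let $R'$ be as in the statement. By Lemma 9, $R'=\partial\Phi_0$ with $\Phi_0\in\mathbb Z^{\mathcal Q_1}$. Reduce the entries of $\Phi_0$ modulo $D$. The resulting error is $D$ times an integer vector on $K\cup R$ with entries $N^{o(1)}$, and we correct it by (6). Thus $R'=\partial\Phi$, where $\Phi\in\mathbb Z^{\mathcal Q}$ has entries of absolute value at most some $m=N^{o(1)}$ that does not depend on $R'$.

Let $\mathcal F$ contain $2m$ copies of each block of $\mathcal Q$, and put $a=m\,\partial\mathcal Q$. Adding $m$ to each entry of $\Phi$ gives

$$R'+a=\partial\mathcal F'\quad\text{for a submultiset }\mathcal F'\subseteq\mathcal F.\tag{8}$$

*Definition of $A$.* We apply Lemma 6 five times with $\delta=0$, each time avoiding $R$, $L$ and all edges chosen in earlier rounds.

1. For each $B\in\mathcal F$, embed the configuration of Lemma 4 and put $A_B=\Omega-\partial B$.
2. For each edge $e$ and $1\le i\le a(e)$, choose a block $Q=Q_{e,i}$ through $e$.
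3. For each such $Q$ and each $f\in Q\setminus e$, choose a block $Q_f$ through $f$. Put $F_{e,i}=\sum_f(Q_f\setminus f)$.
4. For each such $Q$ and each $B\in\mathcal F$ through $e$, embed a transformer $T$ for $(Q,B^e,e)$. For $f\in Q\setminus e$, let $C_f$ be the block through $f$ in the decomposition of $T+(Q\setminus e)$. These blocks are distinct.
5. For each such $T$ and $f$, embed a transformer $T_f$ for $(C_f,Q_f,f)$. Put $S_{e,i,B}=T+\sum_fT_f$.

In each round the anchors lie in a thin set and are each used $N^{o(1)}$ times. So Lemma 6 applies, and the new edges form a thin set. Let $A$ be the union of all the sets $A_B$, $F_{e,i}$ and $S_{e,i,B}$.

*Decompositions.* The identities

$$S_{e,i,B}=\Big(T+(Q\setminus e)-\sum_f\partial C_f\Big)+\sum_f\big(T_f+(C_f\setminus f)\big),$$

$$S_{e,i,B}+F_{e,i}+(B^e\setminus e)=\big(T+(B^e\setminus e)\big)+\sum_f\big(T_f+(Q_f\setminus f)\big)$$

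show that both left-hand sides are decomposable.

Given $R'$, take $\mathcal F'$ from (8). For $B\notin\mathcal F'$, decompose $A_B$ by $\Upsilon^+-B$. For $B\in\mathcal F'$, use the blocks of $\Upsilon^-$ other than the $B^e$. This leaves the sets $B^e\setminus e$ uncovered. By (8), exactly $a(e)+R'(e)$ such sets belong to a given edge $e$. If $e\in R'$, complete one of them to a block with $e$. Match the other $a(e)$ with the sets $F_{e,i}$ and use the second identity. Decompose the unused sets $S_{e,i,B}$ by the first identity. ∎

**Lemma 11.** *There is a constant $\varepsilon>0$ with the following property. If the complement of a set $G$ of edges is $o(1)$-bounded, then $G$ is the disjoint union of a decomposable set and an $N^{-\varepsilon}$-bounded set.*

*Proof.* Call a subspace *full* if all its edges lie in $G$. Put $\Delta_0=\binom{n-t}{k-t}_q$. By $(*)$, each $e\in G$ lies in $(1-\eta_e)\Delta_0$ full blocks, where $\eta_e=o(1)$ uniformly, and in $z_e=\Theta(N^k)$ full $(k+t)$-spaces $Z$. Give each full block the weight

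$$w(B)=1+\sum_{e\in G}\frac{\eta_e\Delta_0}{Dz_e}\sum_{Z\supset e\text{ full}}\Psi_{e,Z}(B).$$

By (6), the weights through each $e\in G$ sum to $\Delta_0$. For fixed $B$ there are $O(N^t)$ nonzero terms, each $o(N^{-t})$, so $w(B)=1+o(1)$.

Keep each full block independently with probability $w(B)/2$. By Chernoff's bound we obtain a $\kappa$-uniform hypergraph on $G$ with all degrees $(1\pm N^{-1/3})\Delta_0/2$. Its codegrees are $O(\Delta_0/N)$. For each $(t-1)$-space $I$, let $\omega_I(B)$ be the number of edges of $B$ through $I$. Its total weight is of order $N\Delta_0$. Apply Theorem 3 with $\delta=1/(2k)$ and $\Delta=(1+N^{-1/3})\Delta_0/2$. For some fixed $\varepsilon>0$, the matching covers all but at most $N^{1-\varepsilon}$ edges of $G$ through each $I$. ∎

**Theorem 12.** *Fix $\sigma>0$ and let $n$ be large. If $L$ is an $N^{-\sigma}$-bounded set of edges with $\mathbf 1-L\in\Lambda(V)$, then $L$ is the leave of a code.*

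*Proof.* We may assume $\sigma\le\min\{\varepsilon,1/2\}$, with $\varepsilon$ from Lemma 11. Apply Lemma 9 with $\gamma=\sigma/(15kg)$ and put $R=K\setminus L$. Take $A$ from Lemma 10, applied with $\gamma/2$ in place of $\sigma$. The case $R'=\emptyset$ shows that $A\in\Lambda(V)$.

By Lemma 11, we can decompose $\mathbf 1-L-R-A$ except for an $N^{-\varepsilon}$-bounded set $L_1$. By Lemma 6, choose $Q_e\in\mathcal N_e$ for $e\in L_1$ such that the sets $Q_e\setminus e$ are disjoint and avoid $L$. These sets lie in $R$. The edges outside $L$ that are still uncovered now form a set $A+R'$ with $R'\subseteq R$. Since $\mathbf 1-L$ and $A$ lie in $\Lambda(V)$, so does $R'$. Lemma 10 finishes the decomposition. ∎

**Corollary 13.** *Let $L$ be an $N^{-1/2}$-bounded set, and let $J\in M_t(V)$ satisfy $\mathbf 1-L-J\in\Lambda(V)$. Then some code has a leave of size at most $|L|+O(|\mathrm{supp}\,J|)$.*

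*Proof.* Apply Lemma 9 with $\gamma=\gamma_0$. Modulo $\Lambda(V)$, each edge $e$ equals $-(Q_e\setminus e)$, which is supported in $K$. By (6), we get $J\equiv-J_1$ for a multiset $J_1$ on $K$ with entries less than $D$ and size $O(|\mathrm{supp}\,J|)$. For each member $e$ of $J_1$, choose a block $Q$ through $e$ by Lemma 6, such that the sets $Q\setminus e$ are disjoint and avoid $L$. Their union $L'$ is $N^{-\gamma_0/2}$-bounded and is congruent to $J$. Apply Theorem 12 to $L\cup L'$. ∎

## IV. The Lattice Condition

The lattice $\Lambda(V)$ behaves differently at $p$ and at the other primes, so we treat the two cases separately.

### A. The Primes Different from $p$

Let $\zeta$ be a primitive $p$th root of unity, let $\mathcal R=\mathbb Z[1/p,\zeta]$, and let $\chi:\mathbb F_q\to\mathcal R^*$ be a nontrivial additive character. The ring $\mathcal R$ has a basis over $\mathbb Z[1/p]$ that contains $1$. Taking coefficients of $1$ turns any $\mathcal R$-linear expression of an integer vector by integer vectors into one over $\mathbb Z[1/p]$.

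**Lemma 14.** *Let $F$ be a nonempty set of $s$-spaces of $X$, and let $\dim V\ge\dim X+s$. Every null vector of $M_s(V)\otimes\mathcal R$ is an $\mathcal R$-linear combination of copies of $F$.*

*Proof.* The case $s=0$ is trivial. Otherwise take $X\oplus Y\le V$ with $\dim Y=s$, a member $I_0\in F$, and an isomorphism $\xi:Y\to I_0$. Put

$$v=\sum_{\psi\in\mathrm{Hom}(I_0,Y)}\chi(\mathrm{tr}\,\psi\xi)\,(1+\psi)I_0.$$

The character $\chi(\mathrm{tr}\,\psi\xi)$ is nontrivial on the maps $\psi$ that vanish on a subspace $I$, unless $I\supseteq I_0$. Hence $v$ is null, and $\sum_{\psi\in\mathrm{Hom}(X,Y)}\chi(\mathrm{tr}\,\psi\xi)(1+\psi)F$ is a power of $q$ times $v$. So it suffices to show that the $GL(V)$-module $S'$ generated by $v$ is the module $S$ of all null vectors.

The complex conjugate of $v$ is null, and its inner product with $v$ is the unit $q^{s^2}$. By Theorem 2, for each maximal ideal $\mathfrak p$ of $\mathcal R$, the reduction of $S'$ contains all null vectors over $\mathcal R/\mathfrak p$. Since $\mathcal R$ is a Dedekind domain and $S$ is a kernel, $S$ is a direct summand of $M_s(V)\otimes\mathcal R$. Thus $S=S'+\mathfrak pS$ for all $\mathfrak p$, and Nakayama's lemma gives $S=S'$. ∎

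An $i$-space with $i<t$ is *bad* for $J$ if the degree of $J$ there is not divisible by $\binom{k-i}{t-i}_q$. For an integer vector, divisibility in $\mathcal R$ and in $\mathbb Z$ agree here. By (5), adding a vector of $\Lambda(V)\otimes\mathcal R$ does not change the bad spaces.

The next lemma is the $q$-analogue of a theorem of Wilson [24]; compare [25]. It includes the case $t=0$.

**Lemma 15.** *If $\dim V\ge k+t$ and $J\in M_t(V)\otimes\mathcal R$ has no bad space, then $J\in\Lambda(V)\otimes\mathcal R$.*

*Proof.* Proceed through $i=0,\dots,t$, and suppose that $\partial_{t,j}J=0$ for all $j<i$. Then $\partial_{t,i}J/\binom{k-i}{t-i}_q$ is a null vector. Lemma 14, applied to the set of all $i$-spaces of a block, writes it as $\partial_{k,i}\Phi$. By (5), the degrees of $J-\partial\Phi$ vanish in all dimensions up to $i$. Replace $J$ by this vector and continue. At the end $J=0$. ∎

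**Lemma 16.** *Let $n\ge k+t$, and let $J\in\Lambda_p(V)$ have $z$ bad spaces. Then $J$ is congruent modulo $\Lambda(V)$ to a vector supported on $O(z)$ edges. In particular, $J\in\Lambda(V)$ if $z=0$.*

*Proof.* Fix a $(k+t)$-space $Y$. Call a subspace of $V/Y$ *marked* if it lies in the image of a bad space. Only $O(z)$ edges have a marked image. Working over $\mathcal R$, we remove the other edges from $J$, in decreasing order of the dimension of their image.

Let $I$ be an $i$-space with $I\cap Y=0$ and unmarked image $\bar I$. Suppose that the unmarked images of larger dimension have been dealt with. For $\psi\in\mathrm{Hom}(I,Y)$ put $I_\psi=(1+\psi)I$. Every edge of the support through $I_\psi$ has an unmarked image containing $\bar I$. So it has the form $I_\psi\oplus S$ with $S\le Y$.

Define $J_\psi\in M_{t-i}(Y)\otimes\mathcal R$ by $J_\psi(S)=J(I_\psi\oplus S)$. This vector has no bad space for the parameters $(k-i,t-i)$, because $\bar I$ is unmarked. The same then holds for

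$$J^\xi=\sum_\psi\chi(-\mathrm{tr}\,\psi\xi)\,J_\psi,\qquad\xi\in\mathrm{Hom}(Y,I).$$

The value $J_\psi(S)$ depends only on $\psi$ modulo $\mathrm{Hom}(I,S)$, so $J^\xi$ is supported in $\ker\xi$. This kernel has dimension at least $k+t-i$. By Lemma 15, $J^\xi=\partial_{k-i,t-i}\Phi^\xi$ with $\Phi^\xi$ supported in $\ker\xi$. Put

$$\Phi(I_\psi\oplus S')=|Y|^{-i}\sum_\xi\chi(\mathrm{tr}\,\psi\xi)\,\Phi^\xi(S')$$

for $(k-i)$-spaces $S'\le Y$. This is well defined, since only maps $\xi$ that vanish on $S'$ contribute. By Fourier inversion, $\partial\Phi$ agrees with $J$ on the edges with image $\bar I$. Its other edges have smaller images. Subtract it and continue.

We obtain a vector $J'$ over $\mathbb Z[1/p]$, supported on $O(z)$ edges, with $J-J'\in\Lambda(V)\otimes\mathbb Z[1/p]$. Let $mJ\in\Lambda(V)$ with $m$ prime to $p$. Choose $b\equiv1\pmod m$ divisible by a high power of $p$. Then $bJ'$ is integral and $J\equiv bJ\equiv bJ'$ modulo $\Lambda(V)$. ∎

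This already determines the order of the gap to the packing bound.

**Theorem 17.** *Let $n$ be large, and let $j$ be the largest $i<t$ such that $\binom{k-i}{t-i}_q$ does not divide $\binom{n-i}{t-i}_q$. Then the leave of a largest code has $\Theta(q^{jn})$ edges. If there is no such $i$, the leave is empty.*

*Proof.* The vector $\mathbf 1\in\Lambda_p(V)$ has $O(N^j)$ bad spaces, and none in the second case. Apply Lemma 16, and then Corollary 13 with $L=\emptyset$. Conversely, by (5), every $j$-space lies in an edge of the leave. ∎

The last statement of the theorem is the result of [11].

### B. The Prime $p$

At $p$, degrees do not describe the lattice. Instead we show that a sum of many translates of a vector lies in $\Lambda_p$, provided that the links of the vector do.

**Lemma 18.** *Let $t\ge2$ and $J\in M_t(X)$, and suppose that $J_P\in\Lambda_p(X/P)$ for every point $P$ of $X$. If $\dim Y\ge k+t$ and the order of a subgroup $\mathcal X\le\mathrm{Hom}(X,Y)$ is large enough in terms of $X$, $k$ and $t$, then*

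$$\sum_{\psi\in\mathcal X}(1+\psi)J\in\Lambda_p(X\oplus Y).$$

*Proof.* The integral group ring of $\mathrm{Hom}(X,Y)$ is commutative. It acts on $M_t(X\oplus Y)$ and preserves $\Lambda_p$. Let $\mathfrak m$ be its augmentation ideal. For $\lambda\in X^*$, let $\mathfrak m_\lambda$ be the ideal generated by the augmentation ideal of the subgroup $\{x\mapsto\lambda(x)y:y\in Y\}$. It annihilates every edge in $\ker\lambda$. Hence $\mathfrak a_P=\prod_{\lambda(P)\ne0}\mathfrak m_\lambda$ annihilates every edge of $X$ that does not contain $P$.

By hypothesis, for some $m$ prime to $p$, the vector $mJ$ is congruent modulo $\Lambda(X)$ to a vector with no edge through $P$. Therefore $\mathfrak a_PJ\subseteq\Lambda_p$.

We claim that $\mathfrak m^{|X|}\subseteq\sum_P\mathfrak a_P$. For $S\subseteq X^*$ put $\mathfrak m_S=\prod_{\lambda\in S}\mathfrak m_\lambda$. If the complement of $S$ spans $X^*$, then $\mathfrak m=\sum_{\lambda\notin S}\mathfrak m_\lambda$, and so $\mathfrak m\,\mathfrak m_S\subseteq\sum_{\lambda\notin S}\mathfrak m_{S\cup\{\lambda\}}$. Otherwise the complement vanishes at some point $P$, and $\mathfrak m_S\subseteq\mathfrak a_P$. Starting from $S=\emptyset$, the claim follows in at most $|X|$ steps. Thus $\mathfrak m^{|X|}J\subseteq\Lambda_p$.

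Let $p^a$ be the largest power of $p$ dividing $D$. By (6), $p^aM_t(X\oplus Y)\subseteq\Lambda_p$. If $|\mathcal X|=p^b$, the sum over $\mathcal X$ is a product of $b$ sums over cyclic groups of order $p$, each lying in $(p)+\mathfrak m$. For $b\ge a+|X|$ it therefore lies in $(p^a)+\mathfrak m^{|X|}$. ∎

## V. Construction for $(n,M,d,k)_q$ Codes

In this section $2\le d<k$, $t=k-d+1$ and $s=t-1\ge1$. To approach the Johnson bound, we need a leave whose link at almost every $s$-space is as small as the leave of a largest partial spread.

Let $h(m)=[m]-[d]\,A_q(m,d,d)$ be the number of *holes*, that is, uncovered points, of a largest partial spread of $d$-spaces in $\mathbb F_q^m$. For $m\ge d$, the $q^m$ graphs of $\mathcal M_1\le\mathrm{Hom}(\mathbb F_q^d,\mathbb F_q^m)$ partition the points of $\mathbb F_q^{d+m}$ outside $\mathbb F_q^m$. Hence $h(m+d)\le h(m)$, and $h(m)$ is eventually constant on each residue class modulo $d$.

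Fix the class of $n$ modulo $d$, and let $h$ be the eventual value of $h(n-s)$. Let $H$ be a set of $h$ holes of a partial spread in a fixed space $E$ with $\dim E\ge d$. Then $H\in\Lambda_p(E)$ for the parameters $(d,1)$. In Sections V-A and V-B we assume $h>0$.

### A. Regular Sets from Graph Covers

A set of edges is *$H$-regular* if its link at each $s$-space is empty or a copy of $H$. Its *shadow* is the set of $s$-spaces with nonempty link. We obtain such a set from an abelian cover of a graph. Similar covers are used in group theory; see, e.g., [26].

**Cover Construction.** Let $\dim X=s+\dim E$. A *star* consists of an $s$-space $I\le X$, its *centre*, and an isomorphism $E\to X/I$. Its edges are the $h$ edges through $I$ that correspond to $H$. By symmetry, there is a number $\mu\ge1$ such that each edge $e$ belongs to exactly $\mu$ stars centred at any given hyperplane of $e$.

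*The graph.* The vertices are the stars and $\mu$ replicas of each edge. For each edge $e$ and each hyperplane $I$ of $e$, match the $\mu$ stars at $I$ that contain $e$ with the replicas of $e$. Direct the resulting arcs towards the replicas, and let $e(\alpha)$ be the edge belonging to an arc $\alpha$. The boundary of an arc from $v$ to $w$ is $w-v$.

*The lifts.* Put $Y=\bigoplus_\alpha X/e(\alpha)$. For a formal sum $c=\sum c_\alpha\alpha$ over $\mathbb F_q$, define $\psi_c:X\to Y$ by $\psi_c(x)=(c_\alpha x+e(\alpha))_\alpha$. Fix a replica $w_0$. A *lift* of a vertex $v$ is a pair $(v,c)$ such that $c$ has boundary $v-w_0$. It represents the image of the star or edge $v$ under $1+\psi_c$.

*The set.* Let $G$ be the set of edges of $X\oplus Y$ represented by lifts of replicas.

**Lemma 19.** *The set $G$ is nonempty and $H$-regular.*

*Proof.* The pair $(w_0,0)$ is a lift. If $\alpha$ is an arc from $v$ to $w$, then $(v,c)$ is a lift exactly when $(w,c+\alpha)$ is one, and $\psi_c=\psi_{c+\alpha}$ on $e(\alpha)$. So the edges of $G$ through an $s$-space are exactly the edges of the lifted stars centred there. It remains to show that two lifts $(v,c)$ and $(v',c')$ of stars with the same centre are equal.

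Projecting to $X$ shows that $v$ and $v'$ have the same centre $I$. Moreover $\psi_{c-c'}$ vanishes on $I$, so every arc $\alpha$ in the support of $c-c'$ has $e(\alpha)\supset I$. The boundary of $c-c'$ is $v-v'$.

Suppose that such an arc starts at a star with centre $I'\ne I$. Then $e(\alpha)=I+I'$, so $\alpha$ is the only arc of the support at this star. This is impossible, since the boundary vanishes there. Hence all arcs of the support start at stars with centre $I$. Each replica lies on at most one such arc, and the boundary vanishes at all replicas. Therefore $c=c'$ and $v=v'$. ∎

**Lemma 20.** *There is a nonempty $H$-regular set $G$ in some space $X$ with $G\in\Lambda_p(X)$.*

*Proof.* Start with the set of Lemma 19. Its links at $s$-spaces lie in $\Lambda_p$, because $H$ does. Suppose that an $H$-regular set $G$ in $X$ has all links at $(i+1)$-spaces in $\Lambda_p$, where $0\le i<s$. Take a large space $Y$ and the code $\mathcal M_s\le\mathrm{Hom}(X,Y)$, and put

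$$G'=\sum_{\psi\in\mathcal M_s}(1+\psi)G.$$

The summands have disjoint shadows, so $G'$ is $H$-regular. Up to some $1+\psi$, every nonempty link of $G'$ at an $i$-space is taken at a space $I\le X$. That link is $\sum(1+\psi)G_I$, summed over the $|Y|^{s-i}$ maps of $\mathcal M_s$ that vanish on $I$. It lies in $\Lambda_p$ by Lemma 18. Repeat this step down to $i=0$. ∎

### B. Tilings

The next lemma lets us arrange copies of $G$ so that their shadows cover almost every $s$-space exactly once.

**Lemma 21.** *Let $F$ be a nonempty set of $s$-spaces of a space $X_0$. There is an $m_0$ such that, for every $X$ of large dimension $x\equiv s-1\pmod{m_0}$, there is a space $Y$ with the following property. The $s$-spaces of $X\oplus Y$ that meet $Y$ trivially can be partitioned into copies of $F$.*

*Proof.* We first cover the $s$-spaces of $X$ uniformly, and then lift the cover to a partition.

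*A uniform cover.* The sum of the $GL(X_0)$-images of $F$ is a positive multiple of the set of all $s$-spaces of $X_0$. By Theorem 1, there is a $D_1\geq1$ such that $D_1M_s(X)$ lies in the integer span of the copies of $F$. Likewise, $D_2M_{s-1}(X)\subseteq\partial_{s,s-1}M_s(X)$ for some $D_2\geq1$. Neither number depends on $x$.

Choose $m_0$ such that $D_1D_2$ divides $[m_0]$ in $\mathbb Z[1/p]$. Then it also divides $[x-s+1]$, which is the degree of $\mathbf 1\in M_s(X)$ at every $(s-1)$-space. Hence $\mathbf 1-D_1J$ is null for some $J$ over $\mathbb Z[1/p]$. By Lemma 14, $u_0\mathbf 1$ is an integer combination of copies of $F$, for some power $u_0$ of $q$.

The sum of all copies of $F$ in $X$ is $r\mathbf 1$ for some $r\ge1$. Write a large power $u$ of $q$ as $u=au_0+br$ with $0\le a<r$. Then $b$ is large, so $u\mathbf 1$ is a non-negative integer combination of copies of $F$. For each $s$-space $I\le X$, label the $u$ copies that contain $I$ bijectively by the elements of $\mathbb F_u$. We may assume $u\ge\binom xs_q$.

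*The lift.* Fix a basis $x_{I,1},\dots,x_{I,s}$ of each $I$. Let $Y$ be the $\mathbb F_u$-space with coordinates indexed by the pairs $(I,j)$. On the $\mathbb F_u$-space $\mathrm{Hom}_{\mathbb F_q}(X,Y)$ define the linear forms

$$\tau_I(\psi)=\sum_{j=1}^s\psi(x_{I,j})_{I,j}.$$

The form $\tau_I$ depends only on $\psi|_I$. Any map $I\to Y$ extends to $X$ with arbitrarily prescribed values of all $\tau_{I'}$, $I'\ne I$. Indeed, some $x_{I',j}$ lies outside $I$, and altering the coordinate $(I',j)$ of $\psi$ by a map that vanishes on $I$ changes only $\tau_{I'}$.

Thus $\mathcal X_0=\bigcap_I\ker\tau_I$ restricts onto the hyperplane $\{\tau_I=0\}$ of $\mathrm{Hom}(I,Y)$ for each $I$. The kernels of these restrictions are at most $u$ subspaces of $\mathcal X_0$ of equal dimension. They have a common complement $\mathcal X$, since an $\mathbb F_u$-space is not a union of $u$ proper subspaces.

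For each copy $F'$ in the cover, choose $\psi'$ such that $\tau_I(\psi')$ is the label of $F'$ at $I$ for all $I\in F'$. Take the copies $(1+\psi)F'$ with $\psi\in\psi'+\mathcal X$. For each $I\in F'$ they contain, exactly once, the graph of each map $I\to Y$ on which $\tau_I$ equals this label. So, over all $F'$, they form the required partition. ∎

### C. The Codes

**Theorem 22.** *Fix $q$ and $2\le d<k$, and put $t=k-d+1$. As $n\to\infty$,*

$$A_q(n,d,k)=\frac{\binom n{t-1}_q}{\binom k{t-1}_q}\,A_q(n-t+1,d,d)-O\big(q^{(t-2)n}\big).$$

*Proof.* By (1), only the lower bound is needed. If $h=0$, put $L=\emptyset$. Otherwise take $G$ from Lemma 20, and apply Lemma 21 to its shadow to obtain $X$ and $Y$ with $x=\dim X>s$. Regard $Y$ as a subspace of $V$.

By Theorem 17 for the parameters $(x,s)$, there is a set of $x$-spaces of $V/Y$ that covers all but $O(N^{s-1})$ of the $s$-spaces exactly once, and the others not at all. Identify the preimage of each of these $x$-spaces with $X\oplus Y$ and tile it by Lemma 21. Place the corresponding copy of $G$ on each tile, and let $L$ be the union of these copies. Their shadows are disjoint, so $L$ is $H$-regular and lies in $\Lambda_p(V)$. An $s$-space outside the shadow of $L$ either meets $Y$ nontrivially or has an uncovered image. There are $O(N^{s-1})$ such spaces.

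In both cases, $\mathbf 1-L$ lies in $\Lambda_p(V)$ and has degree $[n-s]-h=[d]\,A_q(n-s,d,d)$ at all but $O(N^{s-1})$ of the $s$-spaces. It therefore has $O(N^{s-1})$ bad spaces in total. By Lemma 16 and Corollary 13, some code has a leave of size at most $h\binom ns_q/[t]+O(N^{s-1})$. Since $[t]\binom nt_q=[n-s]\binom ns_q$ and $[t]\kappa=[d]\binom ks_q$, this code has at least

$$\frac{\binom ns_q\,([n-s]-h)}{\binom ks_q\,[d]}-O(N^{s-1})$$

codewords. ∎

**Remark 23.** The order of the error term is optimal for all $q,d,k$. Let $n'=n-t+2$ satisfy $n'\equiv1\pmod d$ and $n'\equiv2\pmod{d+1}$. Then $h=0$, so the main term is the packing bound. Also $[n'][n'-1]\equiv q+1\not\equiv0\pmod{[d+1]}$, so Theorem 17 applies with $j=t-2$.

**Theorem 24.** *Fix $q$ and $k\ge3$. The function*

$$\beta(n)=\frac{[n]}{[k]}\,A_q(n-1,k-1,k-1)-A_q(n,k-1,k)$$

*is non-negative, bounded and eventually periodic.*

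*Proof.* Here $t=2$. By (1) and Theorem 22, $[k]\beta(n)$ is a bounded non-negative integer. Fix the class of $n$ modulo $k-1$. It suffices to find a multiple $m$ of $k-1$ with $\beta(n+m)\le\beta(n)$ for all large $n$ in this class.

Choose a large $m$ such that $[k][k-1]$ divides $[m]$; then $k-1$ divides $m$. Let $\dim X=m$ and $\dim Y=n$. If $h=0$, put $L_1=\emptyset$. Otherwise choose $m$ so that, in addition, Lemma 21 applies to $X$ and the shadow of the set $G$ of Lemma 20. This gives a tiling of the points of $X\oplus Y_0$ outside $Y_0$, for a fixed space $Y_0$. Write $Y=Y_0\oplus Y_1$ and apply all maps $1+\psi$ with $\psi\in\mathcal M_1\le\mathrm{Hom}(X\oplus Y_0,Y_1)$. We obtain a tiling of the points of $X\oplus Y$ outside $Y$. Let $L_1$ be the union of the corresponding copies of $G$. In both cases $L_1\in\Lambda_p$ has degree $h$ outside $Y$ and degree $0$ in $Y$.

Let $L_0\in\Lambda_p(Y)$ be the leave of a largest code in $Y$. Its degrees at the points of $Y$ are at least $h$ and are congruent to $h$ modulo $[k-1]$. They sum to $h[n]+[k][k-1]\beta(n)$, so each of them is $O(1)$.

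The set $J=\mathbf 1-L_0-L_1$ of edges of $X\oplus Y$ lies in $\Lambda_p$, and its degrees at points are divisible by $[k-1]$. Furthermore,

$$[2]\,|J|=[n+m]\big([n+m-1]-h\big)-[k][k-1]\beta(n).\tag{9}$$

Modulo $[k][k-1]=[2]\kappa$, the right-hand side is unchanged if $m$ is replaced by $0$. It then equals $[k][k-1]A_q(n,k-1,k)$. Hence $\kappa$ divides $|J|$, and $J$ has no bad space. By Lemma 16 and Theorem 12, $J$ is decomposable. Now (9) gives $\beta(n+m)\le\beta(n)$. ∎

## VI. Partial Spreads

In this section $t=1$, so the edges are points. A vector $J\in M_1(V)$ is *$q^{k-1}$-divisible* if, for every hyperplane, its entries outside the hyperplane sum to a multiple of $q^{k-1}$. The point sets with this property correspond to the projective linear codes whose weights are all divisible by $q^{k-1}$.

Every block has this property, and hence so does every vector of $\Lambda_p(V)$. Over prime fields the converse holds. It can be extracted from [27] (see also [28]), and we give a short proof in the Appendix.

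**Lemma 25.** *If $q=p$ and $\dim V>k$, then every $p^{k-1}$-divisible $J\in M_1(V)$ lies in $\Lambda_p(V)$.*

**Theorem 26.** *Fix $q$, $k\ge2$ and a residue $r$ modulo $k$. Let $h$ be the least size of a point set $H$, in any space $E$, such that $H\in\Lambda_p(E)$ and $|H|\equiv[r]\pmod{[k]}$. Then*

$$A_q(n,k,k)=\frac{[n]-h}{[k]}\qquad\text{for all large }n\equiv r\pmod k.$$

*If $q$ is prime, then $h$ is the least length congruent to $[r]$ modulo $[k]$ of a projective $q^{k-1}$-divisible code over $\mathbb F_q$, with length $0$ allowed.*

*Proof.* The holes of any partial spread in $V$ form such a set, which gives the upper bound. Conversely, embed a smallest set $H$ in $V$. Then $\mathbf 1-H\in\Lambda_p(V)$ has no bad space. By Lemma 16 and Theorem 12, $H$ is the set of holes of a partial spread. The last statement follows from Lemma 25. ∎

**Example 27.** Projective binary $8$-divisible codes exist exactly for the positive lengths $15,16,30,31,32$, $45$ to $51$, and all lengths from $60$ on [19]. The least of these that is congruent to $7$ modulo $15$ is $67$. Hence

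$$A_2(n,4,4)=\frac{2^n-68}{15}\qquad\text{for all large }n\equiv3\pmod4.$$

This is three more than Beutelspacher's construction [16] gives. By Theorem 24,

$$A_2(n,4,5)=\frac{(2^n-1)(2^{n-1}-68)}{465}-O(1)\qquad\text{for }n\equiv0\pmod4.$$

## VII. Comparison of Code Sizes

We compare the bounds for $d=k-1$. For large $n$, Theorem 24 reads

$$A_q(n,k-1,k)=\frac{[n]\,([n-1]-h)}{[k][k-1]}-\beta(n).$$

Let $r$ be the remainder of $n-1$ modulo $k-1$. If $k-1>[r]$, then $h=q^{k-1}[r]$ by a theorem of Năstase and Sissokho [17]. This includes every $q$ and $n$ when $k=3$. For prime $q$, Theorem 26 describes $h$ in all cases.

A code that contains a lifted MRD code has at most $q^{2(n-k)}+A_q(n-k,k-2,k-1)$ codewords [4]. By the packing bound, this is asymptotically at most $(1+\frac23q^{1-k})\,q^{2(n-k)}$. The Johnson bound is asymptotically larger than $(1+q^{1-k})\,q^{2(n-k)}$. So such codes, including those of [5], miss a constant fraction of the optimum. For example, if $q=2$ and $k=4$, then the expression in (2) is about $1.018\cdot2^{2n-8}$, while $A_2(n,3,4)$ is about $1.219\cdot2^{2n-8}$.

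| Construction | Range of $n$ | Gap to the Johnson bound |
|---|---|---|
| Pending blocks [5] | $n\ge(k^2+3k-2)/2$ | $\Theta(q^{2n})$ |
| Hypergraph matchings [9] | all large $n$ | $o(q^{2n})$ |
| $q$-Steiner systems [11] | large $n$ satisfying the divisibility conditions | $0$ |
| Theorem 24 | all large $n$ | $O(1)$ |

*Table I. Lower bounds on $A_q(n,k-1,k)$ for fixed $q$ and $k$.*

Quantitative matching results such as Theorem 3 improve the second row to $O(q^{(2-\varepsilon)n})$ for some $\varepsilon>0$. Our theorems give no new bounds for the short lengths tabulated in [5].

## VIII. Conclusion and Open Problems

We have shown that, for large $n$, the Johnson bound gives $A_q(n,d,k)$ up to an error of optimal order. For $d=k-1$ this error is an eventually periodic constant. For $d=k$ over prime fields, the bound from divisible codes is exact.

The main remaining question is the value of $\beta(n)$. Kiermaier and Kurz [7] lower the Johnson bound by a bounded amount, using divisible multisets of points. We do not know whether their bound is exact for all large $n$ with $k-1\nmid n-1$. The shadows from Section V-A have size divisible by $p$, so they cannot tile a whole projective space, and other $H$-regular sets seem to be needed.

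For $d\le k-2$, it is open whether the one-step bound $\frac{[n]}{[k]}A_q(n-1,d,k-1)$ is attained up to $O(1)$. It would also be useful to have explicit codes of these sizes, and a reasonable estimate of the length from which they exist.

## Appendix: Proof of Lemma 25

Let $\mathcal A$ be the subring of the group ring $\mathbb Z_p[V]$ fixed by the scalars $\mathbb F_p^*$. For $U\le V$, let $\nu_U\in\mathcal A$ be the formal sum of the vectors of $U$. The elements of $\mathcal A$ with augmentation divisible by $p$ form an ideal $\mathfrak a$, spanned by $p$ and the $\nu_P$ for points $P$. The product $\nu_U\nu_P$ is $\nu_{U+P}$ or $p\nu_U$. So $\mathfrak a^k$ is spanned by the elements $p^{k-j}\nu_U$ with $\dim U=j\le k$.

Put $w=\sum_PJ(P)(\nu_P-p)$. By hypothesis, every character of $V$ maps $w$ to a multiple of $p^k$. We show that $w\in\mathfrak a^k$.

Let $\omega$ be the Teichmüller character of $\mathbb F_p$, with $\omega(0)=0$. Let $y_1,\dots,y_n$ be a basis of $V$, written multiplicatively, and put

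$$\pi_i=\sum_{b\in\mathbb F_p^*}\omega(b)^{-1}(y_i^b-1).$$

Modulo $p$ and $(y_i-1)^2$, this element equals $-(y_i-1)$. Hence the monomials $\pi^a$, $a\in\{0,\dots,p-1\}^n$, form a basis of $\mathbb Z_p[V]$. A scalar $b$ multiplies each $\pi_i$ by $\omega(b)$. Thus $w=\sum c_a\pi^a$, where only multiples of $p-1$ occur as total degrees $|a|$.

The character $y_i\mapsto\zeta^{x_i}$ maps $\pi_i$ to $\omega(x_i)\varpi$, for a fixed $\varpi$ of $p$-adic valuation $1/(p-1)$. The functions $x\mapsto\prod_i\omega(x_i)^{a_i}$ form a $\mathbb Z_p$-basis of the functions on $\mathbb F_p^n$. Therefore $p^k$ divides each $c_a\varpi^{|a|}$. Let $|a|=j(p-1)$. Then $p^{k-j}$ divides $c_a$ if $j<k$, and $\pi^a$ is a product of $j$ monomials of degree $p-1$, each in $\mathfrak a$. So $w\in\mathfrak a^k$.

Comparing coefficients of nonzero vectors shows that $J$ is a $\mathbb Z_p$-combination of the vectors $p^{k-j}\mathbf 1_U$. Here $\mathbf 1_U$ is the point set of a $j$-space $U$, with $1\le j\le k$. If $j<k$ and $W\supset U$ has dimension $j+2$, then

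$$p\,\mathbf 1_U=\sum_{U<U'<W}\mathbf 1_{U'}-\mathbf 1_W.$$

Since $\mathbf 1_W\in\Lambda_p(V)$ for $\dim W\ge k$, downward induction on $j$ gives $p^{k-j}\mathbf 1_U\in\Lambda_p(V)$. Finally, $M_1(V)/\Lambda_p(V)$ is a finite $p$-group by (6), so $J\in\Lambda_p(V)$. ∎
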